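\documentclass[leqno,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathscr E}
\newcommand{\sM}{\mathscr M}
\DeclareMathOperator{\NEpi}{NEpi}
\DeclareMathOperator{\TKer}{TKer}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Arr}{Arr}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

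\title{Prenormality with respect to\\ an arbitrary class of trivial objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule\vspace{.7em}
\noindent\textbf{Abstract.} Mantovani and Messora characterised prenormal categories by means of stable factorisation systems, assuming the class $\cZ$ of trivial objects to be mono-coreflective and, for two of their conditions, subreflective. We determine what happens when both assumptions are dropped. With kernels replaced by sieves, a finitely complete category is prenormal with respect to an arbitrary $\cZ$ exactly when the maps with trivial kernel form the right class of a stable factorisation system. The corresponding statement for normal epimorphisms and the left class is false, even for abelian groups, but becomes true after a canonical enlargement of $\cZ$. We describe intrinsically the factorisation systems so obtained, and we embed every stable factorisation system whose left class consists of epimorphisms in that of a prenormal category in the original sense. For the analogous characterisation of semi-prenormal categories, finite products suffice, and neither binary products nor the terminal object can be omitted.
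\vspace{.7em}\hrule
\tableofcontents
\bigskip\hrule

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Regularity can be recognised without computing a single coequaliser. If the monomorphisms of a finitely complete category form the right class of a stable factorisation system, then the left class consists of the regular epimorphisms (see \cite[A1.3]{Jo}). One would like to recognise pullback-stable cokernels in the same way, and with as few assumptions.

The setting for this question was introduced by Mantovani and Messora in \cite{MM1}. Let $\cC$ be a finitely complete category and $\cZ$ a mono-coreflective subcategory, and take kernels and cokernels relative to the maps that factor through $\cZ$. They call $\cC$ \emph{$\cZ$-prenormal} if every kernel has a cokernel and normal epimorphisms are pullback-stable. Write $\NEpi(\cZ)$ for the normal epimorphisms and $\TKer(\cZ)$ for the maps with trivial kernel. Their main characterisation \cite[\S5]{MM1} concerns four conditions:
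\begin{enumerate}[(i)]
\item $\cC$ is $\cZ$-prenormal;
\item $(\NEpi(\cZ),\TKer(\cZ))$ is a stable factorisation system;
\item $\NEpi(\cZ)$ is the left class of a stable factorisation system;
\item $\TKer(\cZ)$ is the right class of a stable factorisation system.
\end{enumerate}
It states that (i) and (ii) are equivalent, and that all four are equivalent if $\cZ$ is also \emph{subreflective}, that is, if every object with a map to an object of $\cZ$ has a reflection in $\cZ$.

Our aim is to settle the relation between these conditions for every class $\cZ$. Mono-coreflectivity serves to make kernels exist, and it is a severe restriction: with it, abelian groups carry only two prenormal structures (Section~\ref{ex-abelian}). We therefore replace the kernel of $f$ by the sieve of all $x$ such that $fx$ is trivial. This gives a meaning to (i)--(iv) for any $\cZ$, and changes nothing when $\cZ$ is mono-coreflective. We call the resulting notion \emph{quasi-prenormality}.

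We prove that (i), (ii) and (iv) are then equivalent with no hypothesis on $\cZ$ (Theorem~\ref{main}). In particular, in the original setting, subreflectivity is superfluous for (iv). Condition (iii) behaves differently. It does not imply (i), even for a mono-coreflective class of abelian groups (Section~\ref{ex-pgroups}). It does, however, always imply quasi-prenormality for an explicit class $\cZ^+\supseteq\cZ$ with the same normal epimorphisms (Theorem~\ref{left}). The class $\cZ^+$ need not be mono-coreflective when $\cZ$ is, so the wider notion is needed even to explain (iii) in the original setting. This result follows from an intrinsic description of the stable factorisation systems that come from a class of trivial objects (Theorem~\ref{recognition} and Corollary~\ref{classification}).

The second part of the paper examines how far these results extend. A factorisation system whose left class consists of epimorphisms is stable if and only if that class, viewed as a category of arrows, is prenormal in the sense of \cite{MM1}; this yields an embedding that supplies the missing kernels (Theorem~\ref{embedding}). For semi-prenormal categories, the analogue of (iv)$\Rightarrow$(i) is proved in \cite[\S8]{MM1} using binary products, equalisers and subreflectivity. We show that finite products suffice (Theorem~\ref{semi}), and that neither binary products nor the terminal object can be dropped (Section~\ref{ex-products}). Finally, arbitrary ideals of morphisms produce no further factorisation systems of the form (ii) (Proposition~\ref{ideals}).

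Several ideas used here come from earlier work. The proof of Theorem~\ref{main} adapts the arguments of \cite[\S\S4--5]{MM1}, notably the factorisation of a map into a product. Cokernels of sieves imitate the joint coequalisers of \cite{Ke}, and the reflective subcategory attached to a factorisation system is classical \cite{CHK}. Factorisation systems governed by fibres are a familiar theme in the study of monotone-light factorisations \cite{CJKP,CT,Xa}. Stable factorisation systems are related to torsion theories in \cite{EG}, and in the sequel \cite{MM2} to \cite{MM1}; there the trivial objects are fixed in advance and are mono-coreflective, whereas here they are recovered from the factorisation system. Categories of arrows with the isomorphisms as trivial objects appear in \cite{MMV} and, for classes of monomorphisms, in \cite[\S9]{MM1}; see also \cite{Gr,GJM}.

\section{Preliminaries}

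In this section we collect the facts on factorisation systems that we shall use. The composite of $f\colon A\to B$ and $g\colon B\to C$ is written $gf$, and classes of objects are identified with full subcategories.

All factorisation systems $(\sE,\sM)$ are orthogonal. Thus each class determines the other by orthogonality, both are closed under composition, and their intersection is the class of isomorphisms. The class $\sM$ is stable under existing pullbacks, and $gf,f\in\sE$ implies $g\in\sE$. The system is \emph{stable} if $\sE$ is pullback-stable. We call it \emph{epic} if $\sE$ consists of epimorphisms.

\begin{notation}
Given a factorisation system $(\sE,\sM)$ on a category with a terminal object $1$, we write $\cY$ for the class of objects $Y$ such that $Y\to1$ lies in $\sM$. We write $\eta_X\colon X\to RX$ for the $\sE$-part of $X\to1$, so that $RX\in\cY$.
\end{notation}

\begin{lemma}\label{epic}
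Let $(\sE,\sM)$ be an epic factorisation system on a category with a terminal object.
\begin{enumerate}[(1)]
\item If $gf\in\sM$, then $f\in\sM$. In particular, $\sM$ contains the split monomorphisms, and $\cY$ is closed under retracts.
\item An object $X$ lies in $\cY$ if and only if every map in $\sE$ with domain $X$ is invertible.
\item A map with domain $X$ factors through an object of $\cY$ if and only if it factors through $\eta_X$.
\item Every map $X\to Y$ in $\sE$ with $Y\in\cY$ is isomorphic, under $X$, to $\eta_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), factor $f=me$. Orthogonality of $e$ to $gf$ gives a retraction of the epimorphism $e$, so $e$ is invertible. For (2), if $X\in\cY$ then every map out of $X$ lies in $\sM$ by (1); conversely, if $\eta_X$ is invertible then $X\in\cY$. For (3), use $RX\in\cY$ and the orthogonality of $\eta_X$ to $Y\to1$ for $Y\in\cY$. Item (4) is the uniqueness of the factorisation of $X\to 1$.
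\end{proof}

\section{Categories with an arbitrary class of trivial objects}

In this section we define normal epimorphisms and maps with trivial kernel without assuming that kernels exist.

Fix a category $\cC$ and a class $\cZ$ of objects. A map is \emph{$\cZ$-trivial}, or just \emph{trivial}, if it factors through an object of $\cZ$. Closing $\cZ$ under retracts does not affect this notion. As in \cite{MM1}, \emph{we therefore take all classes of trivial objects to be closed under retracts}. Then $X\in\cZ$ if and only if $1_X$ is trivial.

\begin{definition}\label{sieves}
The \emph{kernel sieve} $\Ker f$ of $f\colon A\to B$ is the class of maps $x$ with codomain $A$ such that $fx$ is trivial. We write $\TKer(\cZ)$ for the class of maps $f$ such that every member of $\Ker f$ is trivial.

Let $S$ be a class of maps with codomain $A$. A \emph{cokernel} of $S$ is a map $e\colon A\to Q$ with $S\subseteq\Ker e$ through which every $g\colon A\to C$ with $S\subseteq\Ker g$ factors uniquely. Such maps $e$ are the \emph{$\cZ$-normal epimorphisms}, and they form the class $\NEpi(\cZ)$.
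\end{definition}

\begin{remark}\label{agree}
Suppose that $\cZ$ is mono-coreflective and that pullbacks along the coreflections exist. Given $f\colon A\to B$, let $k$ be the pullback along $f$ of the coreflection of $B$. This is the $\cZ$-kernel of $f$ in the sense of \cite[\S3]{MM1}, and $\Ker f$ consists of the maps that factor through $k$. A cokernel of $\Ker f$ is thus the same as a cokernel of $k$. Together with (1) below, this shows that $\NEpi(\cZ)$ and $\TKer(\cZ)$ are then the classes considered in \cite{MM1}.
\end{remark}

\begin{lemma}\label{basic}
The following hold for any $\cC$ and $\cZ$.
\begin{enumerate}[(1)]
\item A normal epimorphism $e$ is an epimorphism and is a cokernel of $\Ker e$.
\item $\TKer(\cZ)$ contains all split monomorphisms and all maps with domain in $\cZ$.
\item If $m\in\TKer(\cZ)$, then $\Ker(mf)=\Ker f$ whenever $mf$ is defined. If $m$ is also trivial, then its domain lies in $\cZ$.
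\item Every normal epimorphism is left orthogonal to $\TKer(\cZ)$.
\item If $e$ is left orthogonal to $\TKer(\cZ)$ and $ge$ is trivial, then $g$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1)--(3) follow directly from the definitions. For (4), let $mu=ve$, with $e$ normal and $m\in\TKer(\cZ)$. Then $\Ker e\subseteq\Ker(mu)=\Ker u$, so $u=de$ for a unique $d$. Since $e$ is an epimorphism, $md=v$.

For (5), write $ge=ts$, where the domain of $t$ lies in $\cZ$. By (2), $t\in\TKer(\cZ)$. Hence this square has a diagonal $d$, and $g=td$ is trivial.
\end{proof}

\section{Prenormality and factorisation systems}

We can now extend the definition of prenormality and prove the first part of the characterisation.

\begin{definition}
A category $\cC$ is \emph{$\cZ$-quasi-prenormal} if
\begin{enumerate}
\item $\cC$ is finitely complete;
\item the kernel sieve of every map has a cokernel;
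\item $\NEpi(\cZ)$ is stable under pullback.
\end{enumerate}
\end{definition}

By Remark~\ref{agree}, $\cC$ is $\cZ$-prenormal in the sense of \cite{MM1} if and only if it is $\cZ$-quasi-prenormal and $\cZ$ is mono-coreflective. The next lemma is stated so as to apply to semi-prenormal categories as well.

\begin{lemma}\label{key}
Let $\cC$ have binary products, and let $(\sE,\TKer(\cZ))$ be a factorisation system on $\cC$.
\begin{enumerate}[(1)]
\item If $\cC$ has a terminal object, then $\cZ$ is closed under binary products.
\item Suppose that $\cZ$ is closed under binary products. Suppose also that, for every map $\varphi$, each $x\in\Ker\varphi$ factors through some $k\in\Ker\varphi$ along which pullbacks of maps in $\sE$ exist and lie in $\sE$. Then $\sE=\NEpi(\cZ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $Z,Z'\in\cZ$. The map $Z'\to1$ lies in the right class $\TKer(\cZ)$, and hence so does its pullback $Z\times Z'\to Z$. This projection is trivial, so $Z\times Z'\in\cZ$ by Lemma~\ref{basic}(3).

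For (2), Lemma~\ref{basic}(4) gives $\NEpi(\cZ)\subseteq\sE$. Let $f\colon A\to B$ be in $\sE$. We show in two steps that $f$ is a cokernel of $\Ker f$.
\begin{enumerate}[a)]
\item The map $f$ is an epimorphism. Indeed, let $u,v\colon B\to C$ satisfy $uf=vf$. The diagonal $\Delta\colon C\to C\times C$ is a split monomorphism, so it lies in $\TKer(\cZ)$. Since $\pair uv f=\Delta uf$, the map $\pair uv$ factors through $\Delta$, and so $u=v$.

\item Every $g\colon A\to C$ with $\Ker f\subseteq\Ker g$ factors through $f$. To see this, write $\pair fg=me$, with $e\colon A\to Q$ in $\sE$ and $m\in\TKer(\cZ)$, and put $\varphi=\pi_Bm$. As $\varphi e=f$, we have $\varphi\in\sE$.

Let $x\in\Ker\varphi$, choose $k$ as in the statement, and form the pullback below, in which $e'\in\sE$.
\[
\begin{tikzcd}
\cdot\arrow[r,"k'"]\arrow[d,"e'"']&A\arrow[d,"e"']\arrow[dr,"{\pair fg}"]&\\
\cdot\arrow[r,"k"']&Q\arrow[r,"m"']&B\times C
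\end{tikzcd}
\]
The map $fk'=\varphi ke'$ is trivial, and therefore so is $gk'$. Since $\cZ$ is closed under binary products, $\pair fg k'=mke'$ is trivial. By Lemma~\ref{basic}(3) and (5), $k$ is trivial, and hence so is $x$.

Thus $\varphi\in\sE\cap\TKer(\cZ)$ is invertible, and $g=\pi_Cm\varphi^{-1}f$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{main}
Let $\cC$ be a finitely complete category and $\cZ$ any class of trivial objects. Consider the following conditions.
\begin{enumerate}[(i)]
\item $\cC$ is $\cZ$-quasi-prenormal.
\item $(\NEpi(\cZ),\TKer(\cZ))$ is a stable factorisation system.
\item $\NEpi(\cZ)$ is the left class of a stable factorisation system.
\item $\TKer(\cZ)$ is the right class of a stable factorisation system.
\end{enumerate}
Then (i), (ii) and (iv) are equivalent, and they imply (iii).
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii) and (iv). Lemma~\ref{key}, with $k=x$, shows that (iv) implies (ii).

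Assume (ii), and factor a map as $f=me$. Then $\Ker f=\Ker e$, so $e$ is a cokernel of $\Ker f$. This proves (i).

Assume (i). By Lemma~\ref{basic}(4), it remains to construct factorisations. Given $f$, let $e$ be a cokernel of $\Ker f$ and write $f=me$. Let $x\in\Ker m$, and form the pullback $ex'=xe'$ of $e$ along $x$. The map $fx'=mxe'$ is trivial, so $x'\in\Ker f$, and hence $xe'=ex'$ is trivial. Since $e'$ is normal, $x$ is trivial by Lemma~\ref{basic}(5). Thus $m\in\TKer(\cZ)$, which proves (ii).
\end{proof}

From now on, (i)--(iv) refer to the conditions of Theorem~\ref{main}.

\section{Recovering the trivial objects}

In this section we start from a stable factorisation system and find all the classes of trivial objects that induce it. The meaning of condition (iii) will follow.

\begin{definition}
A class $\cZ$ of objects \emph{detects} a class $\sE$ of maps if a map $e\colon A\to B$ in $\sE$ is invertible as soon as its pullbacks along all maps $Z\to B$ with $Z\in\cZ$ are invertible.
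\end{definition}

Note that if $\cZ$ detects $\sE$, then so does any larger class.

\begin{theorem}\label{recognition}
Let $(\sE,\sM)$ be a stable factorisation system on a finitely complete category, and let $\cZ$ be any class of trivial objects.
\begin{enumerate}[(1)]
\item $\sE\subseteq\NEpi(\cZ)$ if and only if the system is epic, $\cZ\subseteq\cY$, and $\cZ$ detects $\sE$.
\item $(\sE,\sM)=(\NEpi(\cZ),\TKer(\cZ))$ if and only if, in addition, every object of $\cY$ that has a map to an object of $\cZ$ lies in $\cZ$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (1). Suppose $\sE\subseteq\NEpi(\cZ)$. Then the system is epic, and $\TKer(\cZ)\subseteq\sM$ by Lemma~\ref{basic}(4). In particular $\cZ\subseteq\cY$, by Lemma~\ref{basic}(2). Let $e\colon A\to B$ in $\sE$ have invertible pullbacks along all maps from objects of $\cZ$. If $ex$ factors through $t\colon Z\to B$, with $Z\in\cZ$, then $x$ factors through $A\times_BZ\cong Z$. Hence $e\in\TKer(\cZ)\subseteq\sM$, and $e$ is invertible.

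Conversely, suppose that the three conditions hold. Let $e\colon A\to B$ be in $\sE$, and let $g\colon A\to C$ satisfy $\Ker e\subseteq\Ker g$. Since $e$ is an epimorphism, it is enough to factor $g$ through $e$. Write $\pair eg=mp$, with $p\colon A\to Q$ in $\sE$ and $m\in\sM$. The map $\varphi=\pi_Bm$ satisfies $\varphi p=e$, so it lies in $\sE$. Given $t\colon Z\to B$ with $Z\in\cZ$, form the following pullbacks.
\[
\begin{tikzcd}
A_t\arrow[r,"p_t"]\arrow[d,"a"']&Q_t\arrow[r,"m_t"]\arrow[d]&Z\times C\arrow[r,"\pi_Z"]\arrow[d,"t\times1"]&Z\arrow[d,"t"]\\
A\arrow[r,"p"']&Q\arrow[r,"m"']&B\times C\arrow[r,"\pi_B"']&B
\end{tikzcd}
\]
The top composite $e_t$ is a pullback of $e$. It lies in $\sE$ and has codomain in $\cY$, so it is isomorphic to $\eta_{A_t}$. Since $ea=te_t$ is trivial, so is $ga$. Lemma~\ref{epic}(3) now gives $h\colon Z\to C$ with $ga=he_t$. Therefore
\[
m_tp_t=\pair{e_t}{ga}=\pair{1_Z}{h}\,e_t .
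\]
Both outer expressions are $(\sE,\sM)$-factorisations: the first by stability, the second because $\pair{1_Z}{h}$ is a split monomorphism. Hence $m_t=\pair{1_Z}{h}\theta$ for an isomorphism $\theta$, and the pullback $\pi_Zm_t=\theta$ of $\varphi$ is invertible. As $\cZ$ detects $\sE$, the map $\varphi$ is invertible, and $g=\pi_Cm\varphi^{-1}e$.

We turn to (2). Suppose that the two systems coincide and that $Y\in\cY$ has a map to an object of $\cZ$. Then $Y\to1$ is trivial and lies in $\TKer(\cZ)$, so $Y\in\cZ$.

Conversely, assume all four conditions. By (1), $\sE\subseteq\NEpi(\cZ)$, and so $\TKer(\cZ)\subseteq\sM$. Let $m\colon A\to B$ be in $\sM$, and let $mx$ factor through $t\colon Z\to B$ with $Z\in\cZ$. Then $x$ factors through $P=A\times_BZ$. Both $P\to Z$ and $Z\to1$ lie in $\sM$, so $P\in\cY$, and the additional condition gives $P\in\cZ$. Thus $x$ is trivial. This proves $\sM=\TKer(\cZ)$, and $\NEpi(\cZ)\subseteq\sE$ follows by orthogonality.
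\end{proof}

\begin{corollary}\label{classification}
For a stable factorisation system $(\sE,\sM)$ on a finitely complete category $\cC$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\sM=\TKer(\cZ)$ for some $\cZ$.
\item $\sE\subseteq\NEpi(\cZ)$ for some $\cZ$.
\item The system is epic and $\cY$ detects $\sE$.
\item $\cC$ is $\cY$-quasi-prenormal and $(\sE,\sM)=(\NEpi(\cY),\TKer(\cY))$.
\end{enumerate}
The assignment $\cZ\mapsto(\NEpi(\cZ),\TKer(\cZ))$ is a bijection from the classes $\cZ$ that contain $1$ and make $\cC$ quasi-prenormal to the systems satisfying these conditions.
\end{corollary}
\begin{proof}
Theorem~\ref{main} gives (a)$\Rightarrow$(b), and Theorem~\ref{recognition}(1) gives (b)$\Rightarrow$(c). Theorem~\ref{recognition}(2) with $\cZ=\cY$, followed by Theorem~\ref{main}, gives (c)$\Rightarrow$(d). Clearly (d)$\Rightarrow$(a). Finally, $1\in\cY$, and by Theorem~\ref{recognition}(2) any class that contains $1$ and induces $(\sE,\sM)$ equals $\cY$.
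\end{proof}

We can now complete the characterisation. Let $\cZ^+$ be the class of objects $X$ such that $X$ has a map to an object of $\cZ$ and every $\cZ$-normal epimorphism with domain $X$ is invertible.

\begin{theorem}\label{left}
Let $\cC$ be a finitely complete category and $\cZ$ any class of trivial objects. If (iii) holds, then $\cZ\subseteq\cZ^+$, the category $\cC$ is $\cZ^+$-quasi-prenormal, and $\NEpi(\cZ^+)=\NEpi(\cZ)$. Moreover, (i) holds if and only if (iii) holds and $\cZ^+=\cZ$.
\end{theorem}
\begin{proof}
Let $(\sE,\sM)$ be a stable factorisation system with $\sE=\NEpi(\cZ)$. By Theorem~\ref{recognition}(1), it is epic, $\cZ\subseteq\cY$, and $\cZ$ detects $\sE$. By Lemma~\ref{epic}(2), $\cZ^+$ consists of the objects of $\cY$ that have a map to an object of $\cZ$. So $\cZ^+$ is closed under retracts, contains $\cZ$, and satisfies all four conditions of Theorem~\ref{recognition}. The first assertion follows. For $\cZ$ itself, the additional condition in Theorem~\ref{recognition}(2) says exactly that $\cZ^+=\cZ$. The second assertion thus follows from Theorem~\ref{main}.
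\end{proof}

\section{Adjoining kernels}

In this section we show that quasi-prenormal categories embed in prenormal ones. In fact, the construction applies to every epic stable factorisation system.

Let $(\sE,\sM)$ be an epic factorisation system on a finitely complete category $\cC$. Let $\cQ$ be the full subcategory of the arrow category $\Arr(\cC)$ whose objects are the maps in $\sE$, and let $\cI\subseteq\cQ$ consist of the isomorphisms of $\cC$. A morphism from $e\colon A\to B$ to $e'\colon A'\to B'$ is a pair $(u,v)$ with $e'u=ve$. Since $e$ is an epimorphism, $u$ determines $v$, and we often denote the morphism by $u\colon e\to e'$.

\begin{theorem}\label{embedding}
In this situation the following hold.
\begin{enumerate}[(1)]
\item The functor $J\colon\cC\to\cQ$ given by $JX=\eta_X$ is a fully faithful right adjoint. For every map $f$ of $\cC$,
\[
f\in\sE\iff Jf\in\NEpi(\cI),\qquad f\in\sM\iff Jf\in\TKer(\cI),
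\]
and $f$ is $\cY$-trivial if and only if $Jf$ is $\cI$-trivial.
\item The system $(\sE,\sM)$ is stable if and only if $\cQ$ is $\cI$-prenormal in the sense of \cite{MM1}.
\end{enumerate}
\end{theorem}
\begin{proof}
We proceed in steps.
\begin{enumerate}[a)]
\item If $f=me$ is an $(\sE,\sM)$-factorisation, then $(1,m)\colon e\to f$ is a coreflection of $f$ in $\cQ$, by orthogonality. Being coreflective in $\Arr(\cC)$, the category $\cQ$ is finitely complete.

For $e\colon A\to B$ in $\cQ$, the monomorphism $(1_A,e)\colon 1_A\to e$ is a coreflection of $e$ in $\cI$. So $\cI$ is mono-coreflective, and $u\colon e\to e'$ is $\cI$-trivial if and only if $u$ factors through $e$ in $\cC$.

\item Let $\sE'$ be the class of morphisms $(u,v)\colon e\to e'$ with $u\in\sE$ and $v$ invertible. We claim that $\sE'\subseteq\NEpi(\cI)$. For such a morphism, $u$ is an object of $\cQ$ and $e=v^{-1}e'u$, so $1_A$ defines a morphism $k\colon u\to e$. By a), a morphism $(g,w)\colon e\to e''$ has trivial composite with $k$ if and only if $g=g'u$ for some $g'$. Since $u$ is an epimorphism, $g'$ is then unique and satisfies $e''g'=wv^{-1}e'$, so that it is a morphism $e'\to e''$. Hence $(u,v)$ is a cokernel of $k$.

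\item Let $\sM'$ be the class of morphisms $u\colon e\to e'$ such that $\pair ue\colon A\to A'\times B$ lies in $\sM$. We claim that $\sM'\subseteq\TKer(\cI)$. Let $(x,y)\colon e_0\to e$ have trivial composite with such a $u$, say $ux=de_0$. Then $\pair ue x=\pair dy e_0$. By orthogonality $x$ factors through $e_0$, so $(x,y)$ is trivial.

\item Given any $(u,v)\colon e\to e'$, factor $\pair ue=\pair{u_1}{e_1}p$, with $p\in\sE$ and $\pair{u_1}{e_1}\in\sM$. From $e_1p=e$ we get $e_1\in\sE$, and cancelling $p$ gives $e'u_1=ve_1$. Thus $(u,v)$ is the composite of $(p,1_B)\colon e\to e_1$ in $\sE'$ and $(u_1,v)\colon e_1\to e'$ in $\sM'$.

Both classes are closed under composition with isomorphisms. By b), c) and Lemma~\ref{basic}(4), $(\sE',\sM')$ is a factorisation system, and $\sE'=\NEpi(\cI)$ and $\sM'=\TKer(\cI)$.

\item For $e\colon A\to B$ in $\cQ$, every $u\colon A\to X$ is a morphism $e\to\eta_X$, because $e$ is orthogonal to $RX\to1$. Hence $J$ is right adjoint to the domain functor and is fully faithful.

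By Lemma~\ref{epic}(4) and (1), $J$ sends $\sE$ into $\sE'$ and $\sM$ into $\sM'$. It therefore preserves factorisations. As it reflects isomorphisms, it also reflects membership in each class. The assertion on trivial maps follows from a) and Lemma~\ref{epic}(3). This proves (1).

\item Suppose that $\sE$ is stable. Take $(u,v)\colon e\to e'$ in $\sE'$ and any $x\colon e_0\to e'$, and let $u'\in\sE$ be the pullback of $u$ along $x$ in $\cC$. Since $v$ is invertible, the pullback of $(u,v)$ in $\Arr(\cC)$ is $(u',1)\colon e_0u'\to e_0$. As $e_0u'\in\sE$, this is also the pullback in $\cQ$, and it lies in $\sE'$. By a), d) and Theorem~\ref{main}, $\cQ$ is $\cI$-prenormal.

Conversely, if $\sE'$ is stable then so is $\sE$, by (1) and because $J$ preserves pullbacks.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
If $\cC$ is $\cZ$-quasi-prenormal, we may replace $\cZ$ by $\cY$ without changing the factorisation system (Corollary~\ref{classification}). Then $\cC$ is equivalent to a reflective subcategory of the prenormal category $\cQ$, and $\Ker f$ consists of those $x$ for which $Jx$ factors through the $\cI$-kernel of $Jf$.
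\end{remark}

\section{Fewer limits: semi-prenormal categories and slices}

In this section we weaken the assumption of finite completeness. Let $\cZ$ be mono-coreflective in $\cC$, and let $\cC$ have pullbacks along $\cZ$-kernels. Following \cite[\S8]{MM1}, $\cC$ is \emph{$\cZ$-semi-prenormal} if every kernel has a cokernel and normal epimorphisms are stable under pullback along kernels. It is shown there, with no further hypothesis, that this holds if and only if $(\NEpi(\cZ),\TKer(\cZ))$ is a factorisation system whose left class is stable under pullback along kernels.

\begin{theorem}\label{semi}
Let $\cZ$ be mono-coreflective in a category $\cC$ with binary products and pullbacks along $\cZ$-kernels. Then $\cC$ is $\cZ$-semi-prenormal if and only if both of the following hold:
\begin{enumerate}[(a)]
\item there is a factorisation system $(\sE,\TKer(\cZ))$ with $\sE$ stable under pullback along $\cZ$-kernels;
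\item $\cZ$ is closed under binary products.
\end{enumerate}
If $\cC$ has a terminal object, then (a) alone is equivalent to semi-prenormality.
\end{theorem}
\begin{proof}
Assume (a) and (b). Lemma~\ref{key}(2) applies, with $k$ the $\cZ$-kernel of $\varphi$. So $\sE=\NEpi(\cZ)$, and $\cC$ is semi-prenormal.

Conversely, semi-prenormality gives (a) by the result just recalled. For (b), let $Z,Z'\in\cZ$. The identity of $Z\times Z'$ is the kernel of either projection, so it has a cokernel $e$, which is a trivial map. Both projections are trivial and hence factor through $e$. Thus $e$ is a split monomorphism, and $Z\times Z'\in\cZ$ by Lemma~\ref{basic}(2) and (3).

The last assertion is Lemma~\ref{key}(1).
\end{proof}

When only pullbacks are available, condition (iv) expresses a local form of quasi-prenormality. Write $\cZ/X$ for the class of objects of $\cC/X$ with domain in $\cZ$.

\begin{proposition}\label{local}
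Let $\cC$ have pullbacks, and let $\cZ$ be any class of trivial objects. Then $\TKer(\cZ)$ is the right class of a stable factorisation system if and only if every slice $\cC/X$ is $(\cZ/X)$-quasi-prenormal.
\end{proposition}
\begin{proof}
A map of $\cC/X$ is trivial, or has trivial kernel sieve, exactly when its underlying map does. Stable factorisation systems pass to slices, which are finitely complete. So the condition is necessary by Theorem~\ref{main}.

Conversely, suppose that all slices are quasi-prenormal. Then $\TKer(\cZ)$ is pullback-stable, being a right class in each slice. Let $\sE$ be the class of maps left orthogonal to it in $\cC$. A lifting problem $mu=ve$, with $m\in\TKer(\cZ)$, is equivalent to the one in which $m$ is replaced by its pullback along $v$, and $v$ by an identity. If $e$ is a map of $\cC/X$, the latter problem lies in $\cC/X$. It follows that a map of $\cC/X$ is a normal epimorphism if and only if its underlying map lies in $\sE$. The factorisation of a map with codomain $B$, and the stability of the maps in $\sE$ with codomain $B$, are now obtained in $\cC/B$.
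\end{proof}

\section{Ideals of morphisms}

In this section we consider an arbitrary \emph{ideal} $\cN$, that is, a class of maps closed under composition with any map on either side. Definition~\ref{sieves} makes sense with the members of $\cN$ as trivial maps, and Lemma~\ref{basic}(1) still holds. It is shown in \cite[\S4]{MM1}, in a category with pullbacks, that stable cokernels then need not give a factorisation system. Finite completeness does not help, even if (iv) is assumed as well.

\begin{example}
In the chain $0<1<2<3$, let $\cN$ consist of $1_0$ and the maps $a\to b$ with $a<b$. The kernel sieve of a non-identity map $a\to b$ contains all maps into $a$. Its cokernel is $1_0$ if $a=0$, and $a\to a+1$ otherwise. So the normal epimorphisms are the identities, $1\to2$ and $2\to3$, and they are pullback-stable. The class $\TKer(\cN)$ consists of the identities and the maps out of $0$. It is the right class of a stable factorisation system, whose left class consists of $1_0$ and the maps between non-zero elements. Thus (i) and (iv) hold. But $1\to3$ is not normal, so (ii) fails.
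\end{example}

On the other hand, whenever (ii) holds for an ideal, the factorisation system is one of those in Corollary~\ref{classification}.

\begin{proposition}\label{ideals}
Let $\cN$ be an ideal in a finitely complete category $\cC$, and suppose that $(\sE,\sM)=(\NEpi(\cN),\TKer(\cN))$ is a stable factorisation system. Then $\cC$ is $\cY$-quasi-prenormal with the same factorisation system. Moreover, a map $X\to B$ lies in $\cN$ if and only if it is $\cY$-trivial and $X\to1$ lies in $\cN$.
\end{proposition}
\begin{proof}
The system is epic. Let $h\colon X\to B$ be in $\cN$. Then $X\to1$ is in $\cN$. Also, the kernel sieve of $h$ contains every map into $X$, so $h$ factors through the $\cN$-normal epimorphism $\eta_X$. Conversely, suppose that $X\to1$ is in $\cN$. Since $RX\to1$ lies in $\TKer(\cN)$, we have $\eta_X\in\cN$. By Lemma~\ref{epic}(3), every $\cY$-trivial map out of $X$ is then in $\cN$. This proves the second assertion.

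For the first, it suffices by Corollary~\ref{classification} to show that $\cY$ detects $\sE$. Let $e\in\sE$ have invertible pullbacks along all maps from objects of $\cY$, and let $ex\in\cN$, where $x$ has domain $X$. Then $ex$ factors through some $Y\in\cY$, so $x$ factors through the corresponding pullback, which is isomorphic to $Y$. As $X\to1$ is in $\cN$, we obtain $x\in\cN$. Hence $e\in\TKer(\cN)=\sM$, and $e$ is invertible.
\end{proof}

\section{Examples}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}

\subsection{Abelian categories}\label{ex-abelian}
An abelian category is quasi-prenormal with respect to a non-empty class $\cZ$ if and only if $\cZ$ is the torsion-free class of a torsion theory.

Indeed, a non-empty $\cZ$ contains the zero object, and every epimorphism is an ordinary cokernel. By Corollary~\ref{classification}, the classes in question are therefore the classes $\cY$ of the epic stable factorisation systems. We recall the well-known link between these and torsion theories (cf.\ \cite{CJKP,EG}). Given such a system, let $\mathcal T$ consist of the objects $T$ with $T\to0$ in $\sE$. Orthogonality shows that all maps from $\mathcal T$ to $\cY$ are zero, and stability puts the ordinary kernel of each $\eta_X$ in $\mathcal T$. So $(\mathcal T,\cY)$ is a torsion theory. Conversely, a torsion theory $(\mathcal T,\mathcal F)$ gives the stable system of epimorphisms with kernel in $\mathcal T$ and maps with kernel in $\mathcal F$, a map being factored by dividing out the torsion part of its kernel. For this system $\cY=\mathcal F$.

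A mono-coreflective class is closed under quotients. By \cite{Ja}, the torsion-free classes of modules over a ring that are closed under quotients are the classes $\{M\mid IM=0\}$, with $I$ an idempotent two-sided ideal. Hence the category $\mathbf{Ab}$ of abelian groups is $\cZ$-prenormal in the sense of \cite{MM1} only for $\cZ=\{0\}$ and $\cZ=\mathbf{Ab}$, whereas every torsion theory makes it quasi-prenormal.

\subsection{Abelian $p$-groups: (iii) does not imply (i)}\label{ex-pgroups}
Fix a prime $p$, and let $\cZ\subseteq\mathbf{Ab}$ be the mono-coreflective class of $p$-primary torsion groups. A homomorphism is trivial if and only if its image lies in $\cZ$. Let $\mathcal T$ be the torsion class of groups in which every element has finite order prime to $p$. We claim that $\NEpi(\cZ)$ consists of the surjections whose ordinary kernel lies in $\mathcal T$.

If $N\subseteq A$ lies in $\mathcal T$, then a map out of $N$ is trivial only if it is zero. So $A\to A/N$ is the $\cZ$-cokernel of $N\to A$. Conversely, let $e\colon A\to B$ be $\cZ$-normal, and hence surjective. Let $a\in A$ have order infinite or divisible by $p$. There is a non-zero homomorphism from $\langle a\rangle$ to the divisible group $\mathbb Z(p^\infty)$, and it extends to some $g\colon A\to\mathbb Z(p^\infty)$. The map $g$ is trivial, so it factors through $e$. Therefore $e(a)\ne0$, which proves the claim.

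By Section~\ref{ex-abelian}, condition (iii) holds. However, $\cZ^+$ is the class of groups with no non-zero subgroup in $\mathcal T$, and it contains $\mathbb Z\notin\cZ$. So (i) fails, by Theorem~\ref{left}. Explicitly, $1_{\mathbb Z}$ is the $\cZ$-kernel of $\mathbb Z\to0$ and has no $\cZ$-cokernel. Moreover, by Section~\ref{ex-abelian}, no mono-coreflective class makes $\mathbf{Ab}$ prenormal with these normal epimorphisms.

\subsection{Compact Hausdorff spaces}\label{ex-compact}
A map of compact Hausdorff spaces is \emph{monotone} if its fibres are non-empty and connected, and \emph{light} if they are totally disconnected. These classes form an epic stable factorisation system (see \cite{CJKP}), and $\cY$ is the class of Stone spaces. The one-point space already detects the monotone maps, since continuous bijections are invertible.

By Corollary~\ref{classification}, compact Hausdorff spaces are quasi-prenormal with respect to Stone spaces, with the monotone maps as normal epimorphisms. Stone spaces are not mono-coreflective: every point of $[0,1]$ would factor through its coreflection, which would then be bijective.

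\subsection{Small categories}\label{ex-cat}
The full functors that are bijective on objects, together with the faithful functors, form an epic stable factorisation system on $\mathbf{Cat}$ (cf.\ \cite{Xa}). Here $\cY$ is the class of preorders. If a functor identifies two distinct parallel arrows, then its pullback along the functor from $\{0<1\}$ that selects their image is not invertible. Thus $\cY$ detects the left class, and $\mathbf{Cat}$ is quasi-prenormal with respect to preorders. These are not mono-coreflective, since every arrow of a category would have to lie in its coreflection.

\subsection{Regular epimorphisms}
By Theorem~\ref{embedding}, the regular epimorphisms of any regular category form a category that is prenormal with respect to the isomorphisms. For sets, this recovers the example of equivalence relations in \cite[\S9]{MM1}. It applies equally to monoids, although their category is not prenormal \cite[\S2]{MM1}.

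The regular factorisation system itself need not satisfy the conditions of Corollary~\ref{classification}. For commutative monoids, $\cY$ consists of the zero objects. As noted in \cite[\S2]{MM1}, addition $\mathbb N\times\mathbb N\to\mathbb N$ is a non-invertible surjection with zero kernel, so $\cY$ does not detect the surjections. Hence no class of trivial objects makes all surjections of commutative monoids normal.

\subsection{The role of finite products}\label{ex-products}
The following two categories satisfy condition (a) of Theorem~\ref{semi} without being semi-prenormal.

\emph{Without a terminal object.} Consider the poset $\{0,w,z,z'\}$ with $0<w<z$ and $w<z'$, where $z$ and $z'$ are incomparable. It has all non-empty finite limits, and $\cZ=\{0,z,z'\}$ is mono-coreflective. The only non-trivial map is $1_w$, so $\TKer(\cZ)$ contains all maps except $w\to z$ and $w\to z'$. Let $\sE$ consist of these two maps and the identities. A square from $w\to z$ to a map $m\in\TKer(\cZ)$ forces $m=1_z$, and likewise for $z'$. So $(\sE,\TKer(\cZ))$ is a factorisation system. It is stable, since every pullback of a map in $\sE$ is that map or an identity. However, the kernel $1_w$ of $w\to z$ has no cokernel, because $z$ and $z'$ are incomparable.

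\emph{Without binary products.} Consider the pointed category with objects $0,K,A,B,C$ whose only maps, besides identities and zero maps, are
\[
k\colon K\to A,\qquad f\colon A\to B,\qquad g\colon A\to C,
\]
with $fk=0$ and $gk=0$. Take $\cZ=\{0\}$, which is reflective. Every map has a kernel, and $k$ is the kernel of both $f$ and $g$. Pullbacks along kernels therefore exist, being kernels of composites. Equalisers exist too, since one of any two distinct parallel maps is zero.

The class $\TKer(\cZ)$ consists of the identities, the maps out of $0$, and $k$. Let $\sE$ consist of the identities, the maps into $0$, and $f$ and $g$. Every map factors as required. Maps into $0$ are normal epimorphisms, and hence orthogonal to $\TKer(\cZ)$. In a commutative square from $f$ or $g$ to a non-identity map of $\TKer(\cZ)$, the other two sides are zero, and the zero map is the unique diagonal. So $(\sE,\TKer(\cZ))$ is a factorisation system. The kernels with codomain $0$, $B$ or $C$ are identities or maps out of $0$, and the pullback of $f$ or $g$ along the latter is $K\to0$. Thus $\sE$ is stable under pullback along kernels. Yet $k$ has no cokernel: such a cokernel would have to be $f$ or $g$, and neither factors through the other.

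\medskip
The following table compares the main finitely complete examples.
\begin{center}
\begin{tabular}{l|l|c|c|c}
$\cC$&$\cZ$&Mono-coreflective?&(iii)?&(i), (ii), (iv)?\\\hline
$\mathbf{Ab}$&torsion-free groups&No&Yes&Yes\\
$\mathbf{Ab}$&$p$-groups&Yes&Yes&No\\
$\mathbf{CompHaus}$&Stone spaces&No&Yes&Yes\\
$\mathbf{Cat}$&preorders&No&Yes&Yes\\
Monoid surjections&isomorphisms&Yes&Yes&Yes
\end{tabular}
\end{center}

\end{document}
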